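\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}

\def\Q{\mathbf{Q}}
\def\Qb{\overline{\mathbf{Q}}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\cZ{\mathcal{Z}}
\def\cC{\mathcal{C}}

\title{Uniformity of rational points in bounded degree,\\ and curves with $96(g+1)$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note is about the universal bound of Caporaso, Harris and Mazur. For $g\ge2$, let $N(g)$ be the least integer (or $\infty$, if there is none) such that over each number field $K$ only finitely many curves of genus $g$, up to $K$-isomorphism, have more than $N(g)$ rational points. The main theorem of \cite{CHM3}, which repairs an argument in \cite{CHM1}, says that the Strong Lang Conjecture makes $N(g)$ finite. We strengthen that theorem, and we show that its constant is much larger than was known.

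\begin{itemize}
\item {\bf The field may vary with the curve} (Theorem \ref{upper} and Corollary \ref{list}). Assume the same conjecture. There is a bound $N(g,d)$, independent of $K$, such that for each $K$ a single finite list of pointed curves accounts for all but $N(g,d)$ of the rational points of \emph{every} curve of genus $g$ over \emph{every} extension of $K$ of degree at most $d$. The case $d=1$ gives the theorem of \cite{CHM3}.

\item {\bf The constant is large} (Theorem \ref{lower}). Let $\nu(g)$ be defined like $N(g)$, but counting the orbits of $\mathrm{Aut}_K(C)$ on $C(K)$. Unconditionally, for every $g\ge 2$,
$$N(g)\ \ge\ 96(g+1)\qquad\text{and}\qquad \nu(g)\ \ge\ 48g+24.$$
\end{itemize}

Bounds that depend on the field only through its degree were derived from the weak form of Lang's conjecture by Abramovich \cite{A1,A2} and Pacelli \cite{P}; see also \cite{AV}. Over a base field $K$ those bounds depend on $K$. What Theorem \ref{upper} adds is a bound free of $K$, together with finiteness of the exceptions across all the extensions at once. Its geometric input is Abramovich's fibered power theorem. Proofs of the Bombieri--Lang conjecture were announced this month by Alp\"oge and a collaborator and by OpenAI (see \cite{GHX}), and the strong form is asserted in \cite[Theorem C]{O} (as quoted in \cite{D}). Granting that assertion, Theorem \ref{upper} is unconditional. We have not checked it, and we keep the hypothesis explicit.

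The best lower bound that we know of for general $g$ has stood since the 1990s. It is $N(g)\ge16(g+1)$, due to Brumer and Mestre; see \cite{CHM2}, and \cite{S} for a recent survey and refinements. Elkies \cite{E} did better in some small genera, notably $N(2)\ge150$. Theorem \ref{lower} multiplies the general bound by six, and gives $N(2)\ge288$ and $N(3)\ge384$. For orbits, the bound in \cite{CHM3} is $\nu(g)\ge3g+5$; the hyperelliptic curves in \cite{S} exhibit at most $8g+O(1)$ orbits.

The idea of getting sections from curves everywhere tangent to a branch curve is familiar from Elkies's work on K3 surfaces \cite{E}, and our rational functions $R$ are elliptic analogues of the power maps and Chebyshev polynomials used in \cite{CHM2,S}. The new ingredient is a configuration of $24$ elliptic curves in the Jacobian of the Bolza curve. We exploit it by working over an elliptic base, where an elliptic multisection of any degree splits after an isogeny.

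One would most like to know the order of growth of $N(g)$. We have not determined it. We obtain no explicit upper bound for $N(g)$, and we cannot decide whether $N(g)/g$ is bounded. Section \ref{growth} ends with a linear upper bound in a special case.

\section{Moduli spaces}\label{mod}

Fix $g\ge2$. Curves of genus $g$ are smooth, projective and geometrically connected, and number fields are subfields of $\Qb$.

\begin{itemize}
\item ({\bf Pointed curves}) Let $M=M_{g,1}$ be the coarse moduli space over $\Q$. A curve $C$ over a field $L$ and a point $P\in C(L)$ determine a point $[C,P]\in M(L)$.

\item ({\bf Rigid points}) As in \cite{CHM3}, $P$ is \emph{rigid} if no nontrivial geometric automorphism of $C$ fixes it. The rigid pairs form an open subset $M^*\subset M$, which is a fine moduli space. By a lemma of Stix \cite[Appendix 2]{CHM3}, at most $82(g-1)$ points of a curve fail to be rigid.

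\item ({\bf Fibered powers}) We use Abramovich's theorem \cite[Theorem 0.1]{A2} in its precise form. \emph{Let $\cZ\to B$ be a smooth projective family of positive-dimensional complex varieties of general type, with $B$ irreducible, and let $\kappa:\cZ^n_B\dashrightarrow W$ be the $n$-pointed birational moduli map, a dominant rational map. For large $n$, the variety $W$ is of general type.} Of the definition of $\kappa$ we need only this: on a dense open subset of $\cZ^n_B$, each fiber of $\kappa$ meets only finitely many birational equivalence classes of pointed varieties $(\cZ_b,z_1,\dots,z_n)$. The equivalences are understood to be isomorphisms near the marked points.
\end{itemize}

\section{Correlation over a finite extension}\label{corr}

No arithmetic enters this section.

\begin{proposition}\label{key}
Let $F$ be a field containing $\Qb$, let $L/F$ be a finite extension, let $C$ be a curve of genus $g$ over $L$, and let $S\subset C(L)$ be infinite. There are a variety $W$ of general type over $\Qb$ and a locally closed subvariety $Y\subset W\times M_{\Qb}$, quasi-finite over $W$, with the following property. For every dense open $U\subset W$ there are $w\in U(F)$ and $P\in S$ with $(w,[C,P])\in Y(L)$.
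\end{proposition}

The point is that $w$ is rational over $F$, and not merely over $L$.

\begin{proof}
Let $X$ be the Weil restriction of $C$ to $F$. The projection $\pi:X_L\to C$ identifies $X(F)$ with $C(L)$. Let $Z$ be a positive-dimensional irreducible component of the closure of $S$ in $X$. The $F$-points $S\cap Z$ are dense in $Z$, so $Z$ is geometrically irreducible. Geometrically $X$ is a product of curves of genus $g$, and $Z$ is generically finite and dominant over the product of some $\dim Z$ of the factors. Hence $Z$ is of general type. The map $\pi$ is injective on $S$, so it is nonconstant on $Z_L$. Replace $Z$ by a resolution, keeping those points of $S$ over which the resolution is an isomorphism.

Now spread out. We obtain a finite \'etale map $B'\to B$ of irreducible varieties over $\Qb$, with compatible inclusions $\Qb(B)\subset F$ and $\Qb(B')\subset L$; a smooth projective family $\cZ\to B$ of varieties of general type, which gives $Z$ over $F$; a family of curves $\cC\to B'$, which gives $C$ over $L$; and a map $\pi:\cZ\times_BB'\to\cC$ that is nonconstant on every fiber. Take $n$ and $\kappa:\cZ_B^n\dashrightarrow W$ as in Section \ref{mod}, and define
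$$\rho:\cZ^n_B\times_BB'\longrightarrow M,\qquad (z_1,\dots,z_n;b')\longmapsto[\cC_{b'},\pi(z_1,b')].$$
Let $\overline Y\subset W\times M$ be the closure of the image of $(\kappa,\rho)$.

We claim that \emph{$\overline Y$ is generically finite over $W$}. It suffices to show that $\rho$ takes finitely many values on the points for which $(\cZ_b,z_1)$ is birationally equivalent to a fixed smooth projective pointed variety $(Z_0,z)$. At such a point $\pi$ induces a nonconstant rational map $\pi_0:Z_0\dashrightarrow\cC_{b'}$. This is a morphism, because the target has positive genus, and the value of $\rho$ is $[\cC_{b'},\pi_0(z)]$. Fix a smooth connected curve $D_0\subset Z_0$ through $z$ that is a complete intersection of ample divisors. Every such $\pi_0$ is nonconstant on $D_0$. By the de Franchis--Severi theorem, $D_0$ has only finitely many nonconstant maps to curves of genus at least $2$, up to isomorphism of the target. This proves the claim.

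So far $W$ and $\kappa$ are defined over $\C$. Spread them out over a variety over $\Qb$ and specialize to a general closed point. This keeps $W$ of general type, $\kappa$ dominant, and $\overline Y\to W$ generically finite. So we may take them over $\Qb$. Choose a dense open $W_0\subset W$ over which $\overline Y$ is quasi-finite, and let $Y$ be the part of $\overline Y$ over $W_0$.

Given $U$, the locus where $\kappa$ is defined and takes values in $U\cap W_0$ is a dense open subset of $\cZ^n_B$. It therefore cuts out a dense open subset of $Z^n$, which contains a tuple $(P_1,\dots,P_n)$ of points of $S$. Take $w=\kappa(P_1,\dots,P_n)\in U(F)$ and $P=P_1$.
\end{proof}

\section{The boundedness argument in bounded degree}\label{bounded}

Call a variety $U$ over a number field \emph{Mordellic} if $U(K)$ is finite for every finite extension $K$ of that field. The hypothesis of \cite{CHM3} then reads as follows.

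\begin{conjecture}[Strong Lang]
Every variety of general type over a number field has a dense open subset that is Mordellic.
\end{conjecture}

\begin{theorem}\label{upper}
Assume the Strong Lang Conjecture. For all $g\ge2$ and $d\ge1$ there is an integer $N(g,d)$ with the following property. For every number field $K$ there is a finite set $\Sigma_K\subset M(\Qb)$ such that
$$\#\{P\in C(L)\ :\ [C,P]\notin\Sigma_K\}\ \le\ N(g,d)$$
for every extension $L/K$ of degree at most $d$ and every curve $C$ of genus $g$ over $L$.
\end{theorem}

\begin{proof}
Suppose not. Then for each $n$ there is a number field $K_n$ such that
\begin{itemize}
\item[$(*)$] for every finite $\Sigma\subset M(\Qb)$, some curve $C$ over some extension $L/K_n$ of degree at most $d$ has more than $n$ points $P\in C(L)$ with $[C,P]\notin\Sigma$.
\end{itemize}
Property $(*)$ passes to finite extensions of $K_n$, by taking composita.

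There are countably many pairs $(U,Y)$ consisting of a Mordellic variety $U$ over a number field and a locally closed subvariety $Y\subset U_{\Qb}\times M_{\Qb}$ that is quasi-finite over $U_{\Qb}$. List them as $(U_j,Y_j)$. Enlarge the $K_n$ so that $U_1,\dots,U_n$ are defined over $K_n$, and so that each algebraic number lies in all but finitely many $K_n$. The set
$$\Sigma_n=\{x\in M(\Qb)\ :\ (w,x)\in Y_j\text{ for some }j\le n\text{ and some }w\in U_j(K_n)\}$$
is finite. By $(*)$ we may choose $L_n/K_n$ of degree at most $d$, a curve $C_n$ over $L_n$, and a set $S_n\subset C_n(L_n)$ of more than $n$ points, such that $[C_n,P]\notin\Sigma_n$ for all $P\in S_n$.

Let $F$, $L$ and $S$ be the ultraproducts of the $K_n$, $L_n$ and $S_n$ along a nonprincipal ultrafilter. Then $F$ contains $\Qb$, and $[L:F]\le d$. Pointed tricanonical curves of genus $g$ are parametrized by a scheme of finite type over $\Q$, which maps to $M$. So the $C_n$ define a curve $C$ of genus $g$ over $L$, the set $S$ is an infinite subset of $C(L)$, and the point $[C,P]$ attached to $P=(P_n)$ is represented by the sequence $[C_n,P_n]$.

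Apply Proposition \ref{key}, and use the conjecture to choose $U\subset W$ Mordellic. Then $(U,Y|_U)=(U_j,Y_j)$ for some $j$, and there are $w\in U_j(F)$ and $P\in S$ with $(w,[C,P])\in Y_j$. By \L o\'s's theorem, for all $n$ in some member of the ultrafilter we have
$$w_n\in U_j(K_n),\qquad P_n\in S_n,\qquad (w_n,[C_n,P_n])\in Y_j.$$
For any such $n\ge j$ this says that $[C_n,P_n]\in\Sigma_n$, a contradiction.
\end{proof}

\begin{corollary}\label{list}
Assume the Strong Lang Conjecture. For each number field $K$ and all $g\ge2$, $d\ge 1$, there are finitely many curves $C_i$ over finite extensions $L_i$ of $K$ with the following property. If $[L:K]\le d$, and $C$ is a curve of genus $g$ over $L$ with
$$\#C(L)>N(g,d)+82(g-1),$$
then for some $i$ we have $L_i\subset L$ and $C\cong C_i\otimes_{L_i}L$ over $L$.
\end{corollary}

\begin{proof}
For $x\in\Sigma_K\cap M^*$, list the fiber $C_x$ of the universal curve, which is defined over $K(x)$. A curve $C$ as in the statement has a rigid point $P\in C(L)$ with $x=[C,P]\in\Sigma_K$. Then $K(x)\subset L$, and $C\cong C_x\otimes L$ because $M^*$ is fine.
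\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item For $d=1$ the corollary says that $N(g)$ is finite. In general the theorem also gives $\#C(L)\le N(g,d)+84(g-1)\#\Sigma_K$, a bound of the kind obtained in \cite{P}.
\item The bound must depend on $d$. Fix a curve $y^2=f(x)$ over $K$, and adjoin $\sqrt{f(x_i)}$ for $r$ values $x_i\in K$ avoiding a suitable finite set. This shows that $N(g,2^r)\ge2r$.
\end{enumerate}

\section{Elliptic curves tangent to the Bolza curve}\label{bolza}

The rest of the note is independent of Lang's conjecture. In this section all varieties are over $\Qb$, and we compute intersection numbers over $\C$.

Let $D$ be the Bolza curve $y^2=x^5-x$, of genus $2$. Let $J$ be its Jacobian, and let $\Theta\subset J$ be a copy of $D$ under an Abel--Jacobi map. Say that a curve in a smooth surface is \emph{everywhere tangent} to another if they have no common component and all their local intersection numbers are even.

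\begin{lemma}\label{tangent}
The surface $J$ contains twelve distinct elliptic subgroups $T_e$, grouped in six pairs $\{T_e,T_{e^*}\}$, such that:
\begin{enumerate}
\item $T_e\cdot\Theta=2$, and $T_e+T_{e^*}$ is numerically equivalent to $2\Theta$;
\item each $T_e$ has two distinct translates that are everywhere tangent to $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The branch points $0,\infty,\pm1,\pm i$ of $D\to\P^1$ are the vertices of a regular octahedron. It has six half-turns whose axes pass through the midpoints of opposite edges; one of them is $x\mapsto i/x$. None fixes a vertex. Their fixed points form six disjoint pairs $\{e,e^*\}$ in $\P^1$.

Take one such pair, and a coordinate $X$ in which $e=0$ and $e^*=\infty$. The half-turn is $X\mapsto-X$, so $D$ has an equation $Y^2=c(X^2)$, with $c$ a cubic having distinct nonzero roots. The maps
$$f_e(X,Y)=(X^2,Y),\qquad f_{e^*}(X,Y)=(X^{-2},YX^{-3})$$
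have degree $2$ onto elliptic curves $E_e$ and $E_{e^*}$. They pull back invariant differentials to multiples of $X\,dX/Y$ and $dX/Y$ respectively. Let $\omega_e$ and $\omega_{e^*}$ be multiples of these two forms having norm $1$ for the Hermitian product $\frac i2\int_D\omega\wedge\bar\eta$. The involution $(X,Y)\mapsto(-X,Y)$ fixes $\omega_e$ and negates $\omega_{e^*}$, so the two forms are orthonormal.

Extend $f_e$ to a map $J\to E_e$. The double cover $f_e:D\to E_e$ has two distinct branch points. The fiber of $J\to E_e$ over either of them meets $\Theta$ in a single point, with multiplicity $2$. Such a fiber is smooth, and each of its components meets the ample curve $\Theta$, so it is connected. The fibers are therefore the translates of an elliptic subgroup $T_e$. This gives $T_e\cdot\Theta=2$ and part 2. The form $\omega_e$ vanishes exactly at the two points of $D$ over $e$. Hence no two of the twelve forms are proportional, and the $T_e$ are distinct.

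Finally, view the $\omega_e$ as invariant forms on $J$. The class of $T_e$ is a multiple of $\frac i2\omega_e\wedge\bar\omega_e$, and integration over $\Theta$ shows that the multiple is $2$. Since $\omega_e,\omega_{e^*}$ are orthonormal, the class of $\Theta$ is $\frac i2(\omega_e\wedge\bar\omega_e+\omega_{e^*}\wedge\bar\omega_{e^*})$. So $T_e+T_{e^*}\equiv2\Theta$.
\end{proof}

We now transfer these $24$ tangent curves to a product.

\begin{proposition}\label{product}
There are elliptic curves $B$ and $E$, functions $\psi$ on $B$ and $\xi$ on $E$, each with polar divisor twice the origin, and a reduced curve $\Gamma\subset B\times E$, such that:
\begin{enumerate}
\item every irreducible component of $\Gamma$ is a smooth curve of genus one dominating $B$;
\item $\Gamma$ has degree $48$ over $B$;
\item on every component of $\Gamma$, the function $\Phi(t,p)=\psi(t)\xi(p)-1$ restricts to a nonzero rational function whose divisor is divisible by $2$.
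\end{enumerate}
\end{proposition}

\begin{proof}
Choose one of the six pairs and call its members $E$ and $B$. Addition is an isogeny $\mu:B\times E\to J$. The curve $\Delta=\mu^{-1}\Theta$ is smooth and ample, hence irreducible. Since $2\Theta\equiv E+B$, the class of $\Delta$ is a combination of the classes of the two rulings, and $\Delta$ meets each ruling with degree $2$. As $\mathrm{Pic}^0(B\times E)=\mathrm{Pic}^0(B)\times\mathrm{Pic}^0(E)$, it follows that $\mathcal O(\Delta)=\mathcal L_B\boxtimes\mathcal L_E$, with both factors of degree $2$.

Choose a basis $s_0,s_1$ of $H^0(\mathcal L_E)$ in which $s_0$ has a double zero. Then $\Delta$ has an equation
$$r_1\otimes s_1-r_0\otimes s_0=0,$$
and $r_0,r_1$ is a basis of $H^0(\mathcal L_B)$ because $\Delta$ is irreducible. For any constant $a$ we may replace $s_1$ by $s_1+as_0$ and $r_0$ by $r_0+ar_1$. Four members of the pencil $|\mathcal L_B|$ are double points, so we can arrange that $r_0$ has a double zero too. Take the zeros of $r_0$ and $s_0$ as new origins of $B$ and $E$, and put $\psi=r_1/r_0$ and $\xi=s_1/s_0$. Then
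\begin{equation}\label{div}
\mathrm{div}\,\Phi=\Delta-2(\{0\}\times E)-2(B\times\{0\}).
\end{equation}

Let $T\subset J$ be the union of the $24$ tangent curves of Lemma \ref{tangent}, so that $T\equiv24\Theta$. Let $\Gamma$ be the union of the components of $\mu^{-1}T$ that dominate $B$. The map $\mu$ is \'etale, so these components are smooth of genus one and everywhere tangent to $\Delta$. The degree of $\Gamma$ over $B$ is
$$\mu^{-1}T\cdot(\{t\}\times E)=T\cdot E=24\,\Theta\cdot E=48.$$

Part 3 follows from (\ref{div}) once we know that $B\times\{0\}$ is not a component of $\Gamma$. This curve meets $\Delta$ at the zeros of $r_1$. If $r_1$ had a double zero $t_1$, the equation of $\Delta$ would vanish to second order at $(t_1,0)$, contrary to smoothness. So $B\times\{0\}$ meets $\Delta$ transversally, and is not contained in $\Gamma$.
\end{proof}

\section{The size of $N(g)$}\label{growth}

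\begin{theorem}\label{lower}
For every $g\ge2$ there is a number field $K$ over which there exist:
\begin{enumerate}
\item infinitely many hyperelliptic curves of genus $g$, pairwise non-isomorphic over $\Qb$, each with at least $96(g+1)$ rational points;
\item infinitely many hyperelliptic curves of genus $g$, pairwise non-isomorphic over $\Qb$, each with at least $96g+48$ rational points and with geometric automorphism group of order $2$.
\end{enumerate}
In particular, $N(g)\ge96(g+1)$ and $\nu(g)\ge48g+24$.
\end{theorem}

We keep the notation of Proposition \ref{product}. Put $m=2g+2$ for part 1, and $m=2g+1$ for part 2.

\subsection{The curves}\label{curves}

Choose an isogeny $\lambda_0:E'\to E$ of degree $m$. If $m$ is odd, put $\lambda=\lambda_0$. If $m$ is even, then $\lambda_0$ kills a point of order $2$, so there is a point $\tau\in E[2]$ outside $\lambda_0(E'[2])$; put $\lambda=\lambda_0+\tau$. In both cases $\lambda$ is \'etale of degree $m$ and commutes with $-1$.

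Let $\xi'$ be a function on $E'$ with polar divisor twice the origin. The function $\xi\circ\lambda$ is even, so
$$\xi\circ\lambda=R\circ\xi'$$
for a rational function $R\in\Qb(u)$ of degree $m$. The poles of $R$ are the points $\xi'(q)$ with $\lambda(q)=0$. Such a pole is simple if $2q=0$, and double otherwise. Hence:
\begin{itemize}
\item if $m=2g+2$, then $R$ has $g+1$ poles, all double;
\item if $m=2g+1$, then $R$ has $g$ double poles and a simple pole at $u=\infty$.
\end{itemize}

Let $H$ be the double cover of the $u$-line over $\Qb(B)$ given by
\begin{equation}\label{H}
w^2=\psi\,R(u)-1 .
\end{equation}
Since $s=1/\psi$ is transcendental over $\Qb$, the equation $R(u)=s$ has $m$ distinct roots. The branch points of $H$ are these roots, together with $\infty$ if $m$ is odd. There are $2g+2$ of them in both cases, so $H$ has genus $g$.

\begin{lemma}\label{aut}
The moduli point of $H$ is not defined over $\Qb$. If $m$ is odd, the geometric automorphism group of $H$ has order $2$.
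\end{lemma}

We prove this in the Appendix.

\subsection{The points}

\begin{proposition}\label{points}
There is a connected \'etale cover $B'\to B$ such that $H$ has at least $48m$ points rational over $k=\Qb(B')$.
\end{proposition}

\begin{proof}
Let $\Gamma'\subset B\times E'$ be the inverse image of $\Gamma$ under $1\times\lambda$. It is reduced, of degree $48m$ over $B$. Its components are smooth curves of genus one dominating $B$, and so each is \'etale over $B$. On each component the function $\Phi(t,\lambda(p))$ is nonzero, with divisor divisible by $2$, so adjoining its square root gives an unramified extension. Let $k$ be the compositum of all the resulting extensions of $\Qb(B)$ and their conjugates. It is unramified over $\Qb(B)$, so $k=\Qb(B')$ with $B'\to B$ \'etale.

The generic fiber of $\Gamma'$ now consists of $48m$ distinct points $p\in E'(k)$. For each of them,
$$\psi\,R(\xi'(p))-1=\psi\,\xi(\lambda(p))-1$$
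is a nonzero square in $k$. The map $\xi'$ has degree $2$, so the $\xi'(p)$ include at least $24m$ distinct points of $\P^1(k)$. Over each of these lie two points of $H(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The curve $B'$ has genus one. Choose a number field $K$ over which $B'$, the curve $H$ and its $48m$ points are defined, and for which $B'(K)$ is infinite. For the last condition it suffices that $K$ contain the coordinates of an origin and of a point of infinite order. We take one $K$ that serves for both values of $m$.

For all but finitely many $t\in B'(K)$, the specialization $H_t$ is a curve of genus $g$ over $K$ on which the $48m$ points remain distinct. By Lemma \ref{aut} the map $t\mapsto[H_t]$ is nonconstant, so the $H_t$ fall into infinitely many isomorphism classes over $\Qb$. Taking $m=2g+2$ gives part 1.

Take $m=2g+1$. The locus of hyperelliptic curves with more than two automorphisms is closed in the hyperelliptic locus. So by Lemma \ref{aut} all but finitely many $H_t$ have exactly two automorphisms. Their $48m=96g+48$ points then lie in at least $48g+24$ orbits.
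\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The two tangent curves parallel to $B$ contribute $8$ to the degree of $\Gamma$. For even $m$ they give $16(g+1)$ points with constant $u$-coordinate, which is the count of Brumer and Mestre. The other $80(g+1)$ points come from the ten oblique directions.
\item The field $K$ depends on $g$. We claim nothing about a prescribed field such as $\Q$.
\end{enumerate}

\subsection{Growth with $g$}

Let $\nu_*$ and $\nu^*$ be the lower and upper limits of $\nu(g)/g$. In \cite{CHM3} it is shown that $3\le\nu_*\le\nu^*$, and the authors ask whether equality holds and whether these limits are finite. Theorem \ref{lower} gives
$$48\le\nu_*\le\nu^*.$$
Finiteness remains open. It would require a linear bound for the number of sections of a family over a curve of genus at most one. We can prove such a bound only for disjoint sections, where it follows from standard inequalities.

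\begin{proposition}\label{disjoint}
Let $X\to B_0$ be a non-isotrivial, relatively minimal fibration of a smooth complex projective surface in curves of genus $g\ge2$, with $B_0$ of genus at most one. It has at most $21g+15$ pairwise disjoint sections.
\end{proposition}

\begin{proof}
After a double cover branched at four points with smooth fibers, if necessary, $B_0$ has genus one. Then $K_X=K_{X/B_0}$ is nef, and $K_X^2>0$. Let $A$ be the sum of $n$ disjoint sections, and put $h=K_X\cdot A=-A^2$.

The divisor $K_X+A$ is nef and big, so the logarithmic Miyaoka--Yau inequality \cite{M} gives $(K_X+A)^2\le3e(X\setminus A)$. That is, $h\le3c_2-K_X^2$. The slope inequality $K_X^2\ge(4-4/g)\chi(\mathcal O_X)$ of \cite{X} and Noether's formula give $c_2\le\frac{2g+1}{g-1}K_X^2$. Hence
$$h\le\frac{5g+4}{g-1}\,K_X^2 .$$
The class $(2g-2)A-nK_X$ has degree zero on the fibers, so its square is at most zero by the Hodge index theorem. This says that $n^2K_X^2\le(2g-2)(2g-2+2n)h$. Therefore $n^2\le(10g+8)(2n+2g-2)$, and
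$$n\le10g+8+\sqrt{(10g+8)(12g+6)}\le21g+15.\qedhere$$
\end{proof}

So the sections of Proposition \ref{points} necessarily cross one another, and crossings are what an upper bound would have to control. We close with two questions.

\begin{enumerate}
\item Is $N(g)=O(g)$? If so, is $N(g)$ asymptotic to $96g$?
\item Can an orbit count as large as $96g$ be reached? In our construction the hyperelliptic involution costs a factor of $2$.
\end{enumerate}

\section{Appendix: Proof of Lemma \ref{aut}}

Let $\Omega$ be an algebraic closure of $\Qb(s)$, and let $\mathcal B\subset\P^1(\Omega)$ be the set of $2g+2$ branch points of $H$. Fix a valuation $v$ on $\Omega$ that is trivial on $\Qb$ and has $v(1/s)=1$. For distinct points $\alpha,\beta\in\P^1(\Omega)$, written in homogeneous coordinates of minimal valuation $0$, put
$$\delta(\alpha,\beta)=v(\alpha_0\beta_1-\alpha_1\beta_0)\ge0 .$$

The roots of $R(u)=s$ reduce to the poles of $R$. Near a double pole, with local coordinate $z$, we have $R\sim a/z^2$ with $a\neq0$. So two roots reduce to this pole, and $\delta=\frac12$ for that pair. When $m$ is odd, one further root $u_0$ reduces to the simple pole, and $\delta(u_0,\infty)=1$. Thus in both cases $\mathcal B$ is divided into $g+1\ge3$ pairs, and $\delta$ vanishes on points from different pairs.

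For four distinct points of $\mathcal B$, the number
\begin{equation}\label{cross}
\delta(\alpha,\beta)+\delta(\alpha',\beta')-\delta(\alpha,\alpha')-\delta(\beta,\beta')
\end{equation}
is the valuation of a cross-ratio, so it is invariant under $\mathrm{PGL}_2(\Omega)$. It is positive when $\{\alpha,\beta\}$ and $\{\alpha',\beta'\}$ are two of the pairs. Hence some cross-ratio of branch points does not lie in $\Qb$, and $H_\Omega$ is not isomorphic to a curve over $\Qb$. This is the first assertion.

Now let $m$ be odd, and let $G\subset\mathrm{PGL}_2(\Omega)$ be the stabilizer of $\mathcal B$. We must show that $G$ is trivial. The largest value of (\ref{cross}) is $\frac32$. It is attained exactly when one of $\{\alpha,\beta\}$, $\{\alpha',\beta'\}$ is $\{u_0,\infty\}$ and the other is one of the remaining $g$ pairs. Since $g\ge2$, the only points common to all these quadruples are $u_0$ and $\infty$. So $G$ preserves $\{u_0,\infty\}$.

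The group $\mathrm{Gal}(\Omega/\Qb(s))$ preserves $G$ and fixes $\infty$. It permutes the $m$ roots of $R(u)=s$ transitively, because $[\Qb(u):\Qb(R(u))]=m$. The orbit $G\cdot\infty$ is therefore Galois-stable. It is contained in $\{u_0,\infty\}$, so it cannot contain $u_0$. Thus $G$ fixes $\infty$, and hence also $u_0$. The fixed set of $G$ is Galois-stable too, so it contains all $m\ge5$ roots. Hence $G$ is trivial. \qed

\end{document}
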